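# A short proof of Le Roux's theorem on the Reeb components of a Brouwer homeomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Roux proved that two points at translation distance $d$ for a Brouwer homeomorphism are separated by exactly $d-1$ minimal Reeb components, given by an explicit formula. We give a short proof of the full statement, degenerate components included. The key observation is the following. If $z$ lies on the boundary of a ball about $x$ for the translation distance, then the singular set of $z$ and the closure of any translation domain containing $z$ have the same complementary component at $x$. The invariance of Le Roux's horizontal word follows as a corollary.

## 1. The theorem

Throughout, $h$ is a *Brouwer homeomorphism*: an orientation preserving homeomorphism of $\mathbb R^2$ without fixed points. A set $K$ is *free* if $h(K)\cap K=\emptyset$. A *domain* is a nonempty connected open set. A *translation domain* is an invariant simply connected domain on which $h$ is conjugate to the translation $\tau(s,t)=(s+1,t)$ of the plane.

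A *chain of length $k$* from $x$ to $y$ is a sequence of translation domains $O_1\ni x,\ O_2,\dots,\ O_k\ni y$, each meeting the next. For $x\ne y$, the *translation distance* $d_h(x,y)$ is the least length of such a chain, and $d_h(x,x)=0$. Put
$$B_k(x)=\{p: d_h(x,p)\le k\}.$$
Closures and boundaries always refer to the usual topology.

A pair $(w,z)$ is *singular* if, for all neighbourhoods $V$ of $w$ and $W$ of $z$, the set $h^n(V)$ meets $W$ for infinitely many $n>0$. (Equivalently, as in [LR, §4.1], $w$ and $z$ lie on different orbits and there is always at least one such $n$.) Let $\operatorname{Sing}$ be the set of singular pairs, and put
$$\Sigma(z)=\{w:\ (w,z)\in \operatorname{Sing}\ \text{ or }\ (z,w)\in\operatorname{Sing}\}.$$

A *Reeb component* for $(x,y)$ is a pair $(F,G)$ of closed connected sets such that:

- **(R1)** $F\times G\subset\operatorname{Sing}$ or $G\times F\subset\operatorname{Sing}$;
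- **(R2)** $F$ contains $x$, or separates $x$ from $G\cup\{y\}$;
- **(R3)** $G$ contains $y$, or separates $y$ from $F\cup\{x\}$.

Here a set separates two sets if they lie in two different components of its complement. Reeb components are ordered by inclusion of both members. Those with $x\in F$ or $y\in G$ are called *degenerate*.

For a closed set $S$ and a point $x\notin S$, let $U_x(S)$ be the component of $\mathbb R^2\setminus S$ containing $x$, and let $\partial_xS=\partial U_x(S)$. If $x\in S$, put $U_x(S)=\emptyset$ and $\partial_xS=\{x\}$. We call $\partial_xS$ the *front* of $S$ seen from $x$.

**Theorem** (Le Roux [LR, §4.4]). *Let $x\neq y$ and $d=d_h(x,y)$. There are exactly $d-1$ minimal Reeb components for $(x,y)$. They are the pairs*
$$(F_i,G_i)=\Big(\partial_x\overline{B_{d-i}(y)},\ \ \partial_y\overline{B_i(x)}\Big),\qquad 1\le i\le d-1,$$
*and every Reeb component for $(x,y)$ contains exactly one of them.*

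The proof also shows that a single translation domain determines $F_i$:
$$F_i=\partial_x\Sigma(z)=\partial_x\overline O\qquad\text{for every } z\in G_i\text{ and every translation domain }O\ni z. \tag{1}$$

### Previous work and what is new

The theorem extends to Brouwer homeomorphisms the picture of planar foliations due to Kaplan and to Haefliger and Reeb. It is the basis of the refined fixed point index of [LR2]. The only proof I know is the original one [LR, §§3–6], which builds on work of Homma and Terasaka [HT] and of Andrea [A].

That proof shows that the iterates of a free disc converge in the Hausdorff topology. It associates a five-piece partition of the plane to each free disc, associates another to each point, and compares the two. Using a non-accessibility lemma, it then sorts the points of $\partial B_i(x)$ into four types and proves, type by type, that the resulting data are locally constant.

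I keep three ideas from it: non-accessibility (Lemma 2), stopping a free path when it first reaches the closure of the orbit of a disc (Proposition 3), and propagation along the connected set $G_i$. These are all proved here. The simplifications are as follows.

1. **Fronts replace the partitions and the types.** An elementary observation (Lemma 1) turns Proposition 3 into the equality $U_x(\Sigma(z))=U_x(\overline O)$. The right side does not involve $z$, so local constancy is immediate. Hausdorff convergence, both partitions, their comparison and the four types are not needed.
2. **Positive and negative time are treated together.** The direction in (R1) is determined at the end, by connectedness.
3. **Non-accessibility follows from a nearest-point test.** Andrea and Le Roux use a locally constant property of points near the limit set. Here that property is the equality of two Euclidean distances, so it involves no choices. The only plane topology needed is fact (U) below.
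4. **Degenerate components need no separate argument**, and the proof of the theorem uses neither geodesic arcs nor Schoenflies thickenings.

The later results of [LR] on infinite geodesics and vertical arrows, which build on the theorem, are not discussed.

## 2. Preliminaries

We use three classical facts. All three are also inputs to the proof in [LR].

- **(F)** *Franks' lemma* [F, Proposition 1.3]. A free domain is disjoint from all its other iterates. If $U,V$ are disjoint free domains, there are no $m,n>0$ such that $h^m(U)$ meets $V$ and $h^n(V)$ meets $U$.
- **(B)** *Brouwer's translation theorem*, in the following form (see [G], [LR0]). Every free compact connected set lies in a translation domain.
- **(U)** *Unicoherence of the plane* [N, Chapter V]. If $P$ is a domain, every component of $\mathbb R^2\setminus\overline P$ has connected boundary.

Franks states (F) for open discs. The version above follows because any two points of a domain lie in an open topological disc inside it. For completeness, the appendix proves (U) and derives (B) from (F).

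### Balls and singular pairs

**(a)** For $k\geq1$, the ball $B_k(x)$ is the union of the translation domains that meet $B_{k-1}(x)$. Hence it is an invariant domain. Every point lies in a translation domain, so $\overline{B_k(x)}\subset B_{k+1}(x)$. The sets $\partial B_k(x)$, $k\ge 1$, are therefore pairwise disjoint.

**(b)** If $P$ is an invariant open set containing $z$, then $\Sigma(z)\subset\overline P$. A translation domain contains no singular pair. Hence $\Sigma(z)\subset\partial O$ for every translation domain $O\ni z$. In particular $z\notin\Sigma(z)$.

**(c)** The set $\operatorname{Sing}$ is closed. It is disjoint from its image under $(w,z)\mapsto(z,w)$, by (F) applied to small discs about $w$ and $z$. Consequently, if $F$ and $G$ are connected and $F\subset\Sigma(z)$ for all $z\in G$, then (R1) holds, because $F\times G$ is connected.

### Cuts and fronts

We say that a closed set $S$ *cuts* $x$ from a set $Z$ if every path from $x$ to $Z$ meets $S$. Equivalently, $U_x(S)\cap Z=\emptyset$. This includes the case $x\in S$.

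For closed connected sets satisfying (R1), conditions (R2) and (R3) together are equivalent to:

- **(C)** $F$ cuts $x$ from $G\cup\{y\}$, and $G$ cuts $y$ from $F\cup\{x\}$.

Clearly (R2) and (R3) imply (C). Conversely, assume (C). The sets $F$ and $G$ are nonempty, and disjoint by (b). A path from $y$, stopped at its first point in $F$, meets $G$ before its end. So $G\cup\{y\}$ lies in a single component of $\mathbb R^2\setminus F$, and this component does not contain $x$. This gives (R2), and (R3) is symmetric.

The front $\partial_xS$ is a closed subset of $S$, and it is determined by $x$ and $U_x(S)$. We have $U_x(\partial_xS)=U_x(S)$, so the front cuts $x$ from $S$. The set $U_x(S)\cup\partial_xS$ is connected and contains $x$.

**Lemma 1.** *Let $P$ be a domain and $x\notin P$.*

1. *The front $\partial_x\overline P$ is a nonempty connected subset of $\partial P$.*
2. *If a closed set $S\subset\partial P$ cuts $x$ from some point of $P$, then $U_x(S)=U_x(\overline P)$, and hence $\partial_xS=\partial_x\overline P$.*

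*Proof.* The first statement is trivial if $x\in\partial P$, and follows from (U) otherwise.

For the second, $P$ is connected and disjoint from $S$, so $U_x(S)$ misses all of $P$. Being open, it misses $\overline P$. Thus $U_x(S)\subset U_x(\overline P)$. The reverse inclusion holds because $S\subset\overline P$. ∎

## 3. The singular set of a point on the boundary of a ball

Let $D$ be a free closed Euclidean disc and let $\widehat D=\bigcup_{n\in\mathbb Z}h^n(D)$. Let $L=L_D$ be the closed set of points all of whose neighbourhoods meet $h^n(D)$ for infinitely many $n\in\mathbb Z$. The closure of $\widehat D$ is $\widehat D\cup L$. We need two remarks.

**(d)** *A translation domain containing $D$ contains $\widehat D$ and misses $L$.* Indeed, the $\tau$-iterates of a compact set form a locally finite family. Such a domain exists by (B). So any two points of $\widehat D$ are joined by a path that misses $L$.

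**(e)** *If a free path $\beta$ meets $\widehat D$ in exactly one point, then $\beta\cup D$ lies in a translation domain.* Indeed, suppose this point belongs to $h^n(D)$. Then $\beta$ misses $h^{n-1}(D)$ and $h^{n+1}(D)$. So the compact connected set $\beta\cup h^n(D)$ is free, and (B) applies.

The next lemma is the non-accessibility property of [HT], [A] and [LR, §5.3].

**Lemma 2.** *If some path from $x$ to $L$ misses $\widehat D$, then $L$ cuts $x$ from $D$.*

*Proof.* We may assume that $x\notin L$ and that the path $\gamma$ ends at its first point $p$ in $L$.

For $q\in\mathbb R^2$, let $\Delta_q$ be the closed Euclidean disc with centre $q$ and radius $\operatorname{dist}(q,\widehat D)$, possibly zero. It meets $\widehat D\cup L$, and its interior does not. Put
$$N=\{q:\Delta_q\text{ is free}\},\qquad E=\{q\in N\setminus L:\ \operatorname{dist}(q,L)=\operatorname{dist}(q,\widehat D)\}.$$
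A free compact set has a free neighbourhood, so $N$ is open. It contains $\widehat D\cup L$. The set $E$ is closed in $N\setminus L$ and misses $\widehat D$. We claim:

> $(\ast)$ If a path $\beta$ from $L$ to a point $q\notin L$ misses $\widehat D$, and $\beta\cup\Delta_q$ is free, then $q\in E$.

Otherwise $\Delta_q$ misses $L$, so it meets $\widehat D$. Extending $\beta$ by a radius of $\Delta_q$ gives a free path that starts in $L$ and meets $\widehat D$ in exactly one point. This contradicts (e) and (d), and proves $(\ast)$.

We apply $(\ast)$ twice.

- Every $q\in\gamma\setminus\{p\}$ late enough on $\gamma$ lies in $E$. Take for $\beta$ the part of $\gamma$ between $p$ and $q$. Then $\beta\cup\Delta_q$ lies in a free neighbourhood of $p$.
- The set $E$ is open. Let $q_0\in E$ and $\ell\in L\cap\Delta_{q_0}$. For $q$ near $q_0$, take for $\beta$ the segment $[\ell,q]$. Apart from $\ell$, it lies in the interior of $\Delta_{q_0}$, so it misses $\widehat D$. Moreover $\beta\cup\Delta_q$ lies in a free neighbourhood of $\Delta_{q_0}$.

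Thus $E$ is a union of components of $N\setminus L$. One of them, $E_0$, contains a final part of $\gamma\setminus\{p\}$. So $p\in\overline{E_0}$, and $\partial E_0$ lies in the union of the two disjoint closed sets $L$ and $\mathbb R^2\setminus N$.

Choose $a\in\widehat D$ so close to $p$ that $[a,p]\subset N$. Since $a$ lies in $N\setminus L$ but not in $E_0$, it is not in $\overline{E_0}$. By Lemma 1, the front $\partial_a\overline{E_0}$ is a connected subset of $\partial E_0$. It meets $[a,p]\subset N$, so it is contained in $L$.

Hence $L$ cuts $a$ from $E_0$. But in the complement of $L$, the point $a$ is joined to $D$ by (d), and $x$ is joined to $E_0$ along $\gamma$. So $L$ cuts $x$ from $D$. ∎

**Proposition 3.** *If $i\ge1$ and $z\in\partial B_i(x)$, then $\Sigma(z)$ cuts $x$ from $z$.*

*Proof.* Let $D$ be a free closed Euclidean disc centred at $z$. Since $z\notin B_i(x)$,
$$\text{no translation domain containing $D$ meets } B_{i-1}(x). \tag{2}$$
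In particular $B_{i-1}(x)$ misses $\widehat D$, by (d).

On the other hand, the interior of $D$ meets $B_i(x)$. So some translation domain $O$ contains a point $s\in B_{i-1}(x)$ and meets the interior of $D$. In coordinates on $O$ in which $h=\tau$, choose a non-horizontal segment from $s$ to a point of $D$. This is a free path.

Stop this path at its first point in $\widehat D\cup L$. By (e) and (2), that point is not in $\widehat D$, so it is in $L$. Preceding the stopped path by a path from $x$ to $s$ in $B_{i-1}(x)$ gives a path from $x$ to $L$ that misses $\widehat D$. By Lemma 2, every path from $x$ to $z$ meets $L=L_D$.

As the radius of $D$ decreases to $0$, the closed sets $L_D$ decrease, and their intersection is $\Sigma(z)$ by definition. By compactness, every path from $x$ to $z$ meets $\Sigma(z)$. ∎

## 4. Proof of the theorem

We first locate an arbitrary Reeb component. The argument is a uniform version of [LR, §6.5] and does not use Section 3.

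**Lemma 4.** *Let $(F,G)$ be a Reeb component for $(x,y)$. There is an index $i$, with $1\le i\le d-1$, such that*
$$F\subset\partial B_{d-i}(y),\qquad G\subset\partial B_i(x),\qquad \partial_xF=F_i,\qquad \partial_yG=G_i .$$
*In any chain $O_1,\dots,O_d$ from $x$ to $y$, only $O_i$ meets $F$, and only $O_{i+1}$ meets $G$.*

*Proof.* Let $i$ and $j$ be the least *positive* integers such that $B_i(x)$ meets $F$ and $B_j(y)$ meets $G$. Pick $w\in F\cap B_i(x)$. By (b),
$$G\subset\Sigma(w)\subset\overline{B_i(x)}.$$
Suppose that $G$ meets $B_i(x)$, and take a chain of length at most $i$ from $x$ to a point of $G$. Its union meets $F$, by (C). By the minimality of $i$, it does so in its last domain. That domain then contains a singular pair, which is impossible. Hence $G\subset\partial B_i(x)$. Symmetrically, $F\subset\partial B_j(y)$.

Since $w\in B_i(x)\cap\partial B_j(y)$, the two balls meet, so $d\le i+j$.

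Now let $O_1,\dots,O_d$ be a chain from $x$ to $y$. Some $O_m$ meets $F$, by (C). We have $O_m\subset B_m(x)\cap B_{d-m+1}(y)$. The minimality of $i$ and the fact that $F$ misses $B_j(y)$ give
$$i\le m\le d-j .$$
Therefore $i+j=d$ and $m=i$. Symmetrically, only $O_{i+1}$ meets $G$.

Finally, $F\subset\partial B_{d-i}(y)$ cuts $x$ from $y$, so $\partial_xF=F_i$ by Lemma 1. Likewise $\partial_yG=G_i$. ∎

**Each $(F_i,G_i)$ is a Reeb component.** Fix $i$ with $1\le i\le d-1$. By Lemma 1, $G_i$ is a nonempty connected subset of $\partial B_i(x)$. It cuts $y$ from $x$.

Let $z\in G_i$ and let $O$ be any translation domain containing $z$. Then $x\notin O$, because $z\notin B_i(x)$. The closed set $\Sigma(z)$ lies in $\partial O$ by (b), and it cuts $x$ from $z$ by Proposition 3. Lemma 1 gives
$$U_x(\Sigma(z))=U_x(\overline O).$$
The right side is the same for all $z\in G_i\cap O$. So the map $z\mapsto U_x(\Sigma(z))$ is locally constant on $G_i$, hence constant. Call its value $A$. Then
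$$F:=\partial_x\Sigma(z)=\partial_x\overline O$$
depends neither on $z\in G_i$ nor on $O\ni z$. It is closed, and connected by Lemma 1. We check that $(F,G_i)$ is a Reeb component.

- We have $F\subset\Sigma(z)$ for all $z\in G_i$. So (R1) holds by (c), and $F$ misses $G_i$ by (b).
- The set $A=U_x(F)$ contains no point of $G_i$, by Proposition 3. It does not contain $y$ either, since every path from $x$ to $y$ meets $G_i$. So $F$ cuts $x$ from $G_i\cup\{y\}$.
- The connected set $A\cup F$ contains $x$ and misses $G_i$, and $G_i$ cuts $y$ from $x$. So $G_i$ cuts $y$ from $F\cup\{x\}$.

Apply Lemma 4 to $(F,G_i)$. The index it provides is $i$, because the sets $\partial B_k(x)$ are pairwise disjoint. Hence $F=\partial_xF=F_i$. This shows that $(F_i,G_i)$ is a Reeb component, and proves (1).

**These are exactly the minimal ones.** By Lemma 4, every Reeb component $(F,G)$ contains some $(F_i,G_i)$ and satisfies $G\subset\partial B_i(x)$. It contains no other $(F_k,G_k)$, since $G_k$ is a nonempty subset of $\partial B_k(x)$. In particular, the $d-1$ pairs $(F_i,G_i)$ are distinct and none contains another. They are therefore exactly the minimal Reeb components. ∎

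Each side is also minimal on its own, as in the wording of [LR, §4.2]. Indeed, by Lemma 1, no proper closed subset of $F_i$ or of $G_i$ cuts $x$ from $y$.

## 5. The horizontal word

Le Roux's second theorem [LR, §3.4] states that the sequence of alternatives below, his *horizontal word*, depends only on $(x,y)$. As in [LR], it is a consequence of the first.

**Corollary.** *Let an arc from $x$ to $y$ be the concatenation of $d=d_h(x,y)$ free subarcs $\gamma_1,\dots,\gamma_d$. For $1\le i\le d-1$, exactly one of the sets $h(\gamma_i)\cap\gamma_{i+1}$ and $h(\gamma_{i+1})\cap\gamma_i$ is nonempty. It is the first if $F_i\times G_i\subset\operatorname{Sing}$, and the second if $G_i\times F_i\subset\operatorname{Sing}$.*

*Proof.* Replacing $h$ by $h^{-1}$ leaves $F_i$ and $G_i$ unchanged and exchanges the two cases. So assume that $F_i\times G_i\subset\operatorname{Sing}$. Let $v$ be the common endpoint of $\gamma_i$ and $\gamma_{i+1}$.

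By (B), each $\gamma_k$ lies in a translation domain, and these domains form a chain. The arc meets both $F_i$ and $G_i$. By Lemma 4, it meets them in $\gamma_i$ and $\gamma_{i+1}$ respectively. So $\gamma_i\times\gamma_{i+1}$ contains a singular pair.

Suppose that $h(\gamma_i)$ misses $\gamma_{i+1}$. Choose disjoint free domains $U\supset h(\gamma_i)$ and $V\supset\gamma_{i+1}$. Because of the singular pair, a positive iterate of $U$ meets $V$. Also $h(v)\in h(V)\cap U$. This contradicts (F).

So there is $a\in\gamma_i$ with $h(a)\in\gamma_{i+1}$. Suppose there is also $b\in\gamma_{i+1}$ with $h(b)\in\gamma_i$. Since both subarcs are free, none of $a,h(a),b,h(b)$ equals $v$. Hence $\{a,h(b)\}$ and $\{h(a),b\}$ lie in disjoint subarcs of $\gamma_i$ and $\gamma_{i+1}$. Small connected neighbourhoods of these subarcs contradict (F). ∎

## Appendix: the classical facts (U) and (B)

These standard arguments are included so that Franks' lemma is the only dynamical result taken on trust.

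**Proof of (U).** Let $Y$ be a component of $\mathbb R^2\setminus\overline P$. The set $\mathbb R^2\setminus Y$ is connected, being the union of $\overline P$ and the other components, whose closures meet $\overline P$.

If $\partial Y$ is disconnected, there is a continuous $u:\mathbb R^2\to[0,1]$ with $u(\partial Y)=\{0,1\}$. The map equal to $e^{\mathrm i\pi u}$ on $\overline Y$ and to $e^{-\mathrm i\pi u}$ on $\mathbb R^2\setminus Y$ is continuous. Since the plane is simply connected, it equals $e^{\mathrm i\pi\theta}$ for a continuous real function $\theta$. By connectedness, $\theta-u$ is constant on $\overline Y$, and $\theta+u$ is constant on $\mathbb R^2\setminus Y$. So $u$ is constant on $\partial Y$, a contradiction. ∎

**Proof of (B).** By (F), every point is wandering. So there are no periodic points, and every orbit tends to infinity in both directions.

Let $K$ be free, compact and connected. Let $V=\{p:\operatorname{dist}(p,K)<t\}$, where $t$ is the largest value for which this domain is free. Then $\overline V$ is not free, so it contains a point $a$ together with $h(a)$. By (F), $V$ misses $h^n(\overline V)$ for all $n\neq0$.

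Let $K_1\subset V\cup\{a\}$ and $K_2\subset V\cup\{h(a)\}$ be obtained by adding to $K$ a shortest segment to $a$ and to $h(a)$ respectively. If $p$ and $h^n(p)$, with $n\ne0$, both lie in $K_1\cup K_2$, then neither lies in $V$. So $K_1$ and $K_2$ are free, and $K_1\cup K_2$ misses its image under $h^2$. Choose free domains $N_j\supset K_j$ such that $N=N_1\cup N_2$ misses $h^2(N)$.

Suppose that $h^n(N_j)$ meets $N_k$ for some $n>2$. Since $h^2(N_k)$ meets $h^2(N_j)$, the disjoint free domains $h^2(N_j)$ and $N_k$ contradict (F). Hence $h^n(N)$ misses $N$ for $|n|\geq2$, whereas $h(N)$ meets $N$. So $W=\bigcup_nh^n(N)$ is an invariant domain containing $K$ on which $h$ acts properly: each compact subset meets only finitely many of its iterates.

Fill in the holes of $W$, that is, let $O$ be the union of the interiors of the closed Jordan discs with boundary in $W$. This is an invariant simply connected domain containing $W$. Let $J,J'$ be two such discs. For $|n|$ large, $h^n(J)$ and $J'$ have disjoint boundaries. They are not nested, because orbits tend to infinity, so they are disjoint.

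Thus $h$ generates a free and proper action on $O$. The quotient is an orientable surface with fundamental group $\mathbb Z$, hence an open annulus. A homeomorphism from it to $\mathbb R^2/\tau$ lifts to a conjugacy between $h|_O$ and $\tau^{\pm1}$, and $\tau^{-1}$ is conjugate to $\tau$. ∎

## References

[A] S. A. Andrea, *On homeomorphisms of the plane which have no fixed points*, Abh. Math. Sem. Univ. Hamburg **30** (1967), 61–74.

[F] J. Franks, *Generalizations of the Poincaré–Birkhoff theorem*, Ann. of Math. **128** (1988), 139–151.

[G] L. Guillou, *Théorème de translation plane de Brouwer et généralisations du théorème de Poincaré–Birkhoff*, Topology **33** (1994), 331–351.

[HT] T. Homma and H. Terasaka, *On the structure of the plane translation of Brouwer*, Osaka Math. J. **5** (1953), 233–266.

[LR0] F. Le Roux, *Bounded recurrent sets for planar homeomorphisms*, Ergodic Theory Dynam. Systems **19** (1999), 1085–1091.

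[LR] F. Le Roux, *Structure des homéomorphismes de Brouwer*, Geom. Topol. **9** (2005), 1689–1774; arXiv:math/0403406.

[LR2] F. Le Roux, *Un indice qui affine l'indice de Poincaré–Lefschetz pour les homéomorphismes de surfaces*, arXiv:math/0506042.

[N] M. H. A. Newman, *Elements of the Topology of Plane Sets of Points*, 2nd ed., Cambridge University Press, 1951.
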